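\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cone}{cone}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
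\newcommand{\cP}{\mathcal{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cluster characters without finiteness conditions]{Cluster characters with infinite-dimensional modules and extension spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary quiver with potential, we extend Plamondon's cluster character to all objects of the cluster category which have a presentation by the Ginzburg algebra. Its values are formal power series. We prove a multiplication formula for every extension class between two such objects, with no finiteness condition on the modules or on the extension spaces, and we show that this formula determines the character. As an application, we attach a generic character to every index, compatibly with mutation. We also prove that, in general, there is no extension with non-zero values to the whole cluster category.
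\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Cluster categories were devised by A.~Buan, R.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov \cite{BMRRT} as models for the cluster algebras of S.~Fomin and A.~Zelevinsky \cite{FZ}. One passes from the category to the algebra by a cluster character, a generating function for Euler characteristics of varieties of submodules which goes back to P.~Caldero and F.~Chapoton \cite{CC}. Its use rests on multiplication formulas, which express the product of the characters of two objects through the characters of their extensions.

For Dynkin quivers, such a formula was found by P.~Caldero and B.~Keller \cite{CK}. For $\Hom$-finite $2$-Calabi--Yau categories, Y.~Palu treated one-dimensional extension spaces in \cite{Pa1}, and spaces of any dimension, under a constructibility hypothesis, in \cite{Pa2}. B.~Keller, P.-G.~Plamondon and F.~Qin \cite{KPQ} refined this to one formula for each subspace of the extension space. Their result has a motivic version, due to J.~Xiao, F.~Xu and F.~Yang \cite{XXY}, and an extriangulated one, due to M.~Ding, F.~Xu and P.~Zhou \cite{DXZ}. In all these formulas, the modules and the extension spaces are finite-dimensional.

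The cluster category $\cC$ which C.~Amiot \cite{Am} associates with a quiver with potential \cite{DWZ1} is $\Hom$-finite only if the Jacobian algebra $J$ is finite-dimensional, and this cannot always be arranged (see \cite{CT}). The general case was studied by P.-G.~Plamondon in \cite{P1}. Let $\Gamma$ be the complete Ginzburg dg algebra, and let $\pr\Gamma\subseteq\cC$ consist of the cones of the morphisms of $\add\Gamma$. Each object $L$ of $\pr\Gamma$ has an index $\ind L\in\bZ^n$ and a finitely presented $J$-module $FL=\Hom_\cC(\Gamma,L)$. The main theorem of \cite{P1} gives a cluster character $X'$ on the subcategory $\cD$ where $FL$ is finite-dimensional, together with the multiplication formula for one-dimensional extension spaces.

In this paper, we remove both restrictions. To any object $L$ of $\pr\Gamma$ we attach the series
\[
X_L=x^{-\ind L}\sum_{d}\chi\big(\Quot_d(FL)\big)\,\hat y^{\,d}\ \in\ \bZ[x_1^{\pm1},\dots,x_n^{\pm1}][[y_1,\dots,y_n]],
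\]
where $\Quot_d$ parametrizes the quotients of dimension vector $d$ and the $\hat y_i$ are the usual monomials with principal coefficients. On $\cD$, setting $y=1$ gives back $X'$. We show that for $L,M$ in $\pr\Gamma$ and $\eps:L\to\Sigma M$, the middle term of the triangle $M\to E_\eps\to L\to\Sigma M$ is again in $\pr\Gamma$, and that the image of $F\eps$ has a finite dimension vector $a(\eps)$. Our main result, Theorem~\ref{theo::main}, states that for \emph{every} such $\eps$,
\begin{equation}\label{eq::intro}
X_LX_M\;=\;y^{a(\eps)}X_{E_\eps}\;+\int_{\langle\eps,\eta\rangle=1}y^{a(\eta)}X_{E_\eta}\,d\chi .
\end{equation}
Here $\eta$ runs through an affine hyperplane of $\Hom_\cC(M,\Sigma L)$, cut out by Amiot's pairing. This space may have infinite, even uncountable, dimension, and the existence of the integral is part of the theorem. Moreover, $X$ is the only function satisfying \eqref{eq::intro} and sending $\Sigma\Gamma_i$ to $x_i$. For cluster categories over $\bC$, we recover the formulas of \cite{P1}, \cite{Pa2} and \cite{KPQ} (Corollary~\ref{coro::subspace}).

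The proof rests on a duality valid for all perfect dg modules: a morphism of $\cC$ lifts to the derived category exactly when it is orthogonal to the liftable morphisms in the opposite direction (Proposition~\ref{prop::duality}). Submodules of finite codimension give lifts of $L$ and $M$, and so give a family of mutually commensurable subspaces of each extension space. These subspaces serve both to define the integral and to compute it.

Series of Euler characteristics of quotients of infinite-dimensional modules are familiar from Donaldson--Thomas theory, see M.~Reineke \cite{Re} and K.~Nagao \cite{Na}. Infinite sums also occur in the character defined by C.~Paquette and E.~Y{\i}ld{\i}r{\i}m \cite{PY} for completed cluster categories of type $A$. Mutation of infinite-dimensional modules over Jacobian algebras was developed by D.~Labardini-Fragoso \cite{LF}.

One would like a character on all of $\cC$. We show that this is too much to ask. For an explicit quiver with four vertices, any extension of $X$ with values in an integral domain vanishes on the rigid object $\Sigma^{-1}\Gamma$, even if only the one-dimensional case of \eqref{eq::intro} is required (Theorem~\ref{theo::nogo}). This concerns characters with principal coefficients. We do not decide whether $\cC$ always carries some other, coefficient-free, function obeying just the one-dimensional formula.

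Section~\ref{sect::cat} contains the duality and the study of extensions in $\pr\Gamma$. The character is defined, and the main theorem proved, in Section~\ref{sect::char}. Section~\ref{sect::app} deals with mutation, generic characters and suspension, and Section~\ref{sect::beyond} with the objects outside $\pr\Gamma$.

The ground field is $\bC$, modules are right modules, and $\chi$ is the Euler characteristic with compact support. In \cite{P1} the reference object is $\Sigma^{-1}\Gamma$; we shift it to $\Gamma$ throughout.

\section{Cluster category}\label{sect::cat}

\subsection{Recollections}

Let $(Q,W)$ be a quiver with potential, with vertices $1,\dots,n$ and with $q_{ij}$ arrows from $i$ to $j$. Its complete Ginzburg dg algebra $\Gamma$ lives in non-positive degrees, $\Gamma^0$ is the complete path algebra, and $J=H^0\Gamma$. Put $\Gamma_i=e_i\Gamma$. As in \cite{P1}, an arrow $i\to j$ gives a morphism $\Gamma_i\to\Gamma_j$. Let $\fm\subset\Gamma^0$ be the arrow ideal and $S_1,\dots,S_n$ the simple modules. A $\Gamma^0$-module of dimension $r$ is killed by $\fm^r$.

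We write $\Hom$, without subscript, for morphisms in the derived category $\cD\Gamma$. Its standard t-structure $(\cD_{\le0},\cD_{\ge0})$ has the $J$-modules as its heart. The subcategory $\cD_{fd}$ of objects with finite-dimensional total homology is contained in the perfect derived category $\per\Gamma$, and $\cC$ is the idempotent completion of $\per\Gamma/\cD_{fd}$. A morphism of $\cC$ between given perfect objects \emph{lifts} if it comes from a morphism of $\cD\Gamma$ between these objects. We put
\[
F=\Hom_\cC(\Gamma,?),\qquad \Ext(L,M)=\Hom_\cC(L,\Sigma M).
\]
Let $\cP\subset\per\Gamma$ and $\pr\Gamma\subset\cC$ be the full subcategories of cones of morphisms of $\add\Gamma$. We will use the following known results.

\begin{enumerate}
\item[(R1)] \cite[Theorem 2.5]{P1} For $N\in\cD_{fd}$ and $B\in\per\Gamma$, there is a bifunctorial perfect pairing of finite-dimensional spaces
\[
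\beta:\Hom(N,B)\times\Hom(B,\Sigma^3N)\longrightarrow\bC .
\]
In particular, $\Hom(N,\Sigma^pN')=0$ for finite-dimensional modules $N,N'$ and $p\geq4$.

\item[(R2)] \cite[Lemmas 2.11 and 2.14, and their proofs]{P1} Each perfect object $B$ is represented by a cofibrant dg module whose underlying graded module is a finite sum of copies of the $\Sigma^p\Gamma_i$, with multiplicities $\dim\Hom(B,\Sigma^pS_i)$. It lies in $\cP$ if and only if it lies in $\cD_{\le0}$ and
\begin{equation}\tag{$*$}
\Hom(B,\Sigma^pS_i)=0\quad\text{for all $i$ and all $p\ge2$.}
\end{equation}

\item[(R3)] \cite[Proposition 2.10]{P1} The quotient functor gives an equivalence $\cP\to\pr\Gamma$, by which we identify these categories. Thus $\Gamma$ is rigid in $\cC$, and $FL=H^0L$ for $L\in\cP$. This module vanishes only if $L\in\add\Sigma\Gamma$.

\item[(R4)] \cite[Lemma 2.15]{P1} For $L,M\in\cP$, each element of $\Ext(L,M)$ is a fraction $ft^{-1}$, where the source of $t:L'\to L$ lies in $\cD_{\le0}$ and its cone is a finite-dimensional module.

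\item[(R5)] (\cite[Section 2]{KY}; see the proof of \cite[Proposition 2.16]{P1}.) For perfect $B$ and $C$, each natural transformation $\Hom(C,?)\to\Hom(B,?)$ of functors on $\cD_{fd}$ is induced by a unique morphism $B\to C$.

\item[(R6)] \cite[Section 1.1]{Am} For perfect $B$ and $C$, there is a bifunctorial bilinear form $\overline\beta$ on $\Hom_\cC(B,C)\times\Hom_\cC(C,\Sigma^2B)$ with the following property. Let $N\xrightarrow{u}B\xrightarrow{s}B'\xrightarrow{v}\Sigma N$ be a triangle with $N\in\cD_{fd}$, and let $f:B\to C$ and $g':C\to\Sigma^2B'$ be morphisms of $\cD\Gamma$. Then
\[
\overline\beta\big(f,(\Sigma^2s)^{-1}g'\big)=\beta\big(fu,(\Sigma^2v)g'\big).
\]
For $L,M\in\cP$, the resulting pairing $\langle\eps,\eta\rangle=\overline\beta(\Sigma^{-1}\eta,\eps)$ between $\Ext(L,M)$ and $\Ext(M,L)$ is non-degenerate \cite[Proposition 2.16]{P1}.
\end{enumerate}

By (R2), the classes $[\Gamma_i]$ form a basis of $K_0(\per\Gamma)=\bZ^n$, and the coordinates of $[B]$ are $[B]_i=\sum_p(-1)^p\dim\Hom(B,\Sigma^pS_i)$. The \emph{index} of an object of $\pr\Gamma$ is the class of its representative in $\cP$. We write $\iota(d)$ for the class of any module of dimension vector $d$. The standard resolution of $S_j$ gives $[S_j]=\sum_i(q_{ji}-q_{ij})[\Gamma_i]$.

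\subsection{Lifting morphisms}

\begin{lemma}\label{lemm::lift}
Let $B$ and $C$ be perfect. Suppose that $C\in\cD_{\le0}$ and that $B$ satisfies $(*)$. Then $\Hom(C,B)\to\Hom_\cC(C,B)$ is surjective, and $\Hom(C,\Sigma B)\to\Hom_\cC(C,\Sigma B)$ is injective.
\end{lemma}

\begin{proof}
For $N\in\cD_{fd}\cap\cD_{\le0}$, the space $\Hom(N,\Sigma B)$ is dual to $\Hom(B,\Sigma^2N)=0$. By truncation, every morphism from $C$ to an object of $\cD_{fd}$ factors through such an $N$. This gives the injectivity. It also shows that every morphism $C\to B$ of $\cC$ is a fraction $ft^{-1}$ in which the cone of $t$ is such an $N$. As $\Hom(\Sigma^{-1}N,B)=0$, the morphism $f$ then factors through $t$.
\end{proof}

\begin{proposition}\label{prop::duality}
Let $B$ and $C$ be any perfect objects. A morphism $g:C\to\Sigma^2B$ of $\cC$ lifts if and only if $\overline\beta(f,g)=0$ for all $f\in\Hom(B,C)$.
\end{proposition}

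\begin{proof}
Write $g=(\Sigma^2s)^{-1}g'$ as in (R6), and put $\omega=(\Sigma^2v)g':C\to\Sigma^3N$. If $g$ lifts, we can take $N=0$, and the form vanishes.

Conversely, suppose that $\beta(fu,\omega)=0$ for all $f$. The morphisms $u_1:N_1\to B$ with $N_1\in\cD_{fd}$ form a filtered category, because $\cD_{fd}$ is closed under sums and cones. Let $\Omega$ be the colimit of the spaces $\Hom(C,\Sigma^3N_1)$ over this category. By (R1), a linear form on $\Omega$ is a natural transformation $\Hom(?,B)\to\Hom(?,C)$ of functors on $\cD_{fd}$. Applying (R5) to its transpose, we see that it is given by composition with some $f:B\to C$. The value of this linear form on the class of $\omega$ is $\beta(fu,\omega)=0$. So the class of $\omega$ in $\Omega$ is zero.

Hence there is a factorization $u=u_1w$, with $w:N\to N_1$, such that $(\Sigma^3w)\omega=0$. Complete it to a morphism of triangles
\[
\xymatrix{N\ar[r]^u\ar[d]_w&B\ar[r]^s\ar@{=}[d]&B'\ar[r]^v\ar[d]^z&\Sigma N\ar[d]^{\Sigma w}\\
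N_1\ar[r]^{u_1}&B\ar[r]^{s_1}&B_1'\ar[r]^{v_1}&\Sigma N_1.}
\]
Then $\Sigma^2v_1$ kills $(\Sigma^2z)g'$, so $(\Sigma^2z)g'=(\Sigma^2s_1)\tilde g$ for some $\tilde g:C\to\Sigma^2B$. This $\tilde g$ is a lift of $g$.
\end{proof}

\subsection{Extensions in $\pr\Gamma$}

For $\eps\in\Ext(L,M)$, we denote by $E_\eps$ the middle term of a triangle $M\to E_\eps\to L\xrightarrow{\eps}\Sigma M$ of $\cC$, and by $a(\eps)$ the dimension vector of the image of $F\eps$.

\begin{proposition}\label{prop::closed}
Let $L,M\in\pr\Gamma$ and $\eps\in\Ext(L,M)$. Then $a(\eps)$ is finite, $E_\eps$ lies in $\pr\Gamma$, and
\[
\ind E_\eps=\ind L+\ind M-\iota(a(\eps)).
\]
\end{proposition}

Compare \cite[Lemma 3.5]{P1}, where the finiteness is a hypothesis. We first find a convenient common denominator for extension classes.

\begin{lemma}\label{lemm::denominator}
Let $L,M\in\cP$, and let $Z\subseteq\Ext(L,M)$ be a finite-dimensional subspace. There are a finite-dimensional module $N$ and a triangle
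\[
\Sigma^{-2}N\xrightarrow{\ u\ }M\xrightarrow{\ s\ }M'\longrightarrow\Sigma^{-1}N
\]
such that $M'$ satisfies $(*)$ and, for each $\eps\in Z$, the morphism $(\Sigma s)\eps$ has a unique lift $\eps':L\to\Sigma M'$.
\end{lemma}

\begin{proof}
Write the elements of a basis of $Z$ as fractions $f_jt_j^{-1}$ as in (R4), with triangles $\Sigma^{-1}N_j\xrightarrow{w_j}L_j\xrightarrow{t_j}L\to N_j$. Consider the morphisms $u:\Sigma^{-2}N\to M$ through which all the $\Sigma^{-1}(f_jw_j)$ factor. There is one with $N=\bigoplus_jN_j$. Choose one with $\dim N$ minimal. Then $(\Sigma s)f_jw_j=0$, so $(\Sigma s)f_j$ factors through $t_j$, and the lifts exist.

For $p\geq3$, the space $\Hom(M',\Sigma^pS_i)$ vanishes by (R1) and by $(*)$ for $M$. For $p=2$, its dual is $\Hom(\Sigma^{-1}S_i,M')$. Since $\Hom(\Sigma^{-1}S_i,M)=0$, a non-zero element of this space would give a submodule $S_i\subseteq N$ such that $u$ factors through $\Sigma^{-2}(N/S_i)$. This contradicts minimality. So $M'$ satisfies $(*)$, and the lifts are unique by Lemma~\ref{lemm::lift}.
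\end{proof}

\begin{proof}[Proof of Proposition \ref{prop::closed}]
Apply the Lemma to any $Z$ containing $\eps$. Note that $M'\in\cD_{\le1}$, $\tau_{\le0}M'=M$ and $H^1M'=N$. Form a triangle $M'\to E'\to L\xrightarrow{\eps'}\Sigma M'$. It gives an exact sequence
\begin{equation}\label{eq::les}
H^{-1}L\longrightarrow FM\xrightarrow{\ \kappa\ }H^0E'\xrightarrow{\ \pi\ }FL\longrightarrow N\longrightarrow H^1E'\longrightarrow0 .
\end{equation}
Put $E=\tau_{\le0}E'$. There is a triangle $\Sigma^{-2}H^1E'\to E\to E'\to\Sigma^{-1}H^1E'$, and $H^1E'$ is finite-dimensional. So $E$ is perfect and is isomorphic to $E_\eps$ in $\cC$. The object $E'$ satisfies $(*)$ because $M'$ and $L$ do, and $\Sigma^{-2}H^1E'$ satisfies it by (R1). Hence $E\in\cP$.

It follows that $FE_\eps=H^0E'$, and that $\kappa$ and $\pi$ are the maps induced by the triangle of $\eps$. So $a(\eps)$ is the dimension vector of the cokernel of $\pi$, which is $\dimv N-\dimv H^1E'$. Finally, $[E]=[L]+[M]-[N]+[H^1E']$.
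\end{proof}

\begin{lemma}\label{lemm::shift}
If $L\in\pr\Gamma$ and $FL$ is finite-dimensional, then $\Sigma^{-1}L\in\pr\Gamma$ and $\ind L+\ind\Sigma^{-1}L=\iota(\dimv FL)$.
\end{lemma}

\begin{proof}
The object $B=\Sigma^{-1}\tau_{\le-1}L$ lies in $\cD_{\le0}$ and fits into a triangle $\Sigma^{-2}FL\to B\to\Sigma^{-1}L\to\Sigma^{-1}FL$. Both $\Sigma^{-2}FL$ and $\Sigma^{-1}L$ are perfect and satisfy $(*)$. So $B$ represents $\Sigma^{-1}L$ in $\cP$, and $[B]=[FL]-[L]$.
\end{proof}

Thus the subcategory $\cD$ of \cite[Definition 3.9]{P1} consists of all $L\in\pr\Gamma$ with $FL$ finite-dimensional, and our $\iota$ is that of \cite[Notation 3.7]{P1}.

\section{Cluster character}\label{sect::char}

\subsection{Definition}

Let $H$ be a finitely generated $\Gamma^0$-module, $d\in\mathbb N^n$ and $|d|=\sum_id_i$. The submodules $U\subseteq H$ with $\dimv H/U=d$ all contain $H\fm^{|d|}$, which has finite codimension. So they form a projective variety $\Quot_d(H)$. Put
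\[
R=\bZ[x_1^{\pm1},\dots,x_n^{\pm1}][[y_1,\dots,y_n]],\qquad \hat y_j=y_j\prod_ix_i^{q_{ji}-q_{ij}},
\]
so that $\hat y^{\,d}=x^{\iota(d)}y^d$. We write $(y)$ for the ideal generated by the $y_i$.

\begin{definition}
The \emph{character} of an object $L$ of $\pr\Gamma$ is
\[
X_L=x^{-\ind L}\sum_{d\in\mathbb N^n}\chi\big(\Quot_d(FL)\big)\,\hat y^{\,d}\ \in R .
\]
\end{definition}

We have $X_{\Sigma\Gamma_i}=x_i$, and each $X_L$ is a unit, congruent to $x^{-\ind L}$ modulo $(y)$. If $L\in\cD$, the sum is finite. By Lemma~\ref{lemm::shift}, its value at $y=1$ is then
\[
X'_L=x^{\ind\Sigma^{-1}L}\sum_d\chi\big(\Gr_d(FL)\big)x^{-\iota(d)},
\]
which is the character of \cite{P1}.

\subsection{Integration over extension spaces}

Fix $L,M\in\cP$. From now on, $U\subseteq FL$ and $V\subseteq FM$ denote submodules of finite codimension. Define $L_U$ by the triangle
\[
L_U\longrightarrow L\longrightarrow FL/U\longrightarrow\Sigma L_U .
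\]
It is a perfect object of $\cD_{\le0}$, with $H^0L_U=U$ and $H^pL_U=H^pL$ for $p<0$, and it is isomorphic to $L$ in $\cC$. A morphism $B\to L$ with $B\in\cD_{\le0}$ factors through $L_U$ if and only if it sends $H^0B$ into $U$. Put
\[
K(U,V)=\operatorname{Im}\big(\Hom(L_U,\Sigma M_V)\longrightarrow\Ext(L,M)\big),
\]
and define $K(V,U)\subseteq\Ext(M,L)$ symmetrically. For $r\ge0$, put
\[
K^r=K^r(L,M)=K(FL\fm^r,FM),\qquad K_r=K_r(L,M)=K(FL,FM\fm^r).
\]

\begin{lemma}\label{lemm::lattices}
The $K_r$ decrease, the $K^r$ increase and exhaust $\Ext(L,M)$, and $K^r/K_r$ is finite-dimensional. If $U$ and $V$ have codimension at most $r$, then $K_r\subseteq K(U,V)\subseteq K^r$.
\end{lemma}

\begin{proof}
By the factorization property, $K(U,V)$ grows when $U$ shrinks or $V$ grows. This gives all the inclusions. The denominators in (R4) are of the form $L_U\to L$, so the $K^r$ exhaust $\Ext(L,M)$. Finally, the maps $\Hom(L,\Sigma M_V)\to\Hom(L,\Sigma M)\to\Hom(L_U,\Sigma M)$ have finite-dimensional cokernels, by (R1).
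\end{proof}

We integrate as one does over cylinders in motivic integration \cite{DL}.

\begin{definition}
A function $\varphi:\Ext(L,M)\to\bZ[x_1^{\pm1},\dots,x_n^{\pm1}]$ is \emph{integrable} if, for some $r$, it vanishes outside $K^r$ and its restriction to $K^r$ comes from a constructible function $\varphi_r$ on $K^r/K_r$. We then put
\[
\int\varphi\,d\chi=\sum_c c\,\chi\big(\varphi_r^{-1}(c)\big).
\]
A function with values in $R$ is integrable if the coefficient of each $y^d$ is, and it is integrated coefficient by coefficient.
\end{definition}

The integral does not depend on $r$, since affine spaces have Euler characteristic $1$. If $\eps\in K^r(L,M)$, then $\langle\eps,?\rangle$ vanishes on $K_r(M,L)$, by Proposition~\ref{prop::duality}. So an integrable function on $\Ext(M,L)$ can be integrated over the set $\langle\eps,\eta\rangle=1$, by extending it by zero. We can now state the main theorem.

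\begin{theorem}[Multiplication formula]\label{theo::main}
Let $(Q,W)$ be any quiver with potential.
\begin{enumerate}
\item For all $L,M\in\pr\Gamma$, the function $\eta\mapsto y^{a(\eta)}X_{E_\eta}$ on $\Ext(M,L)$ is integrable, and for every $\eps\in\Ext(L,M)$ we have
\[
X_LX_M=y^{a(\eps)}X_{E_\eps}+\int_{\langle\eps,\eta\rangle=1}y^{a(\eta)}X_{E_\eta}\,d\chi .
\]
In particular, taking $\eps=0$, we get $X_LX_M=X_{L\oplus M}$.
\item The map $X$ is the only $R$-valued function on the isomorphism classes of $\pr\Gamma$ which satisfies \textup{(1)} and sends each $\Sigma\Gamma_i$ to $x_i$.
\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Dichotomy}

Let $\eps\in\Ext(L,M)$, and keep the notation of the proof of Proposition~\ref{prop::closed}. Let $\cG_{U,V}(\eps)$ be the set of submodules $G\subseteq FE_\eps$ such that $\pi(G)=U$ and $\kappa^{-1}(G)=V$. By \eqref{eq::les}, any such $G$ satisfies
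\begin{equation}\label{eq::dim}
\dimv FE_\eps/G=\dimv FL/U+\dimv FM/V-a(\eps).
\end{equation}

\begin{proposition}[Dichotomy]\label{prop::dicho}
The following are equivalent:
\begin{enumerate}
\item $\cG_{U,V}(\eps)$ is non-empty;
\item $\eps\in K(U,V)$;
\item $\langle\eps,\eta\rangle=0$ for all $\eta\in K(V,U)$.
\end{enumerate}
\end{proposition}

This extends \cite[Proposition 3.13]{P1}. In the $\Hom$-finite case, an orthogonality of this kind underlies \cite{Pa2} and \cite{KPQ}, and is stated in \cite[Section 2.1]{XXY} after Z.~Chen, J.~Xiao and F.~Xu.

\begin{proof}
The equivalence of (2) and (3) is Proposition~\ref{prop::duality} for $B=\Sigma^{-1}M_V$ and $C=L_U$.

Assume (2), and let $\tilde\eps:L_U\to\Sigma M_V$ represent $\eps$. The right-hand square of the diagram
\[
\xymatrix{M_V\ar[r]\ar[d]&\tilde E\ar[r]\ar@{.>}[d]&L_U\ar[r]^{\tilde\eps}\ar[d]&\Sigma M_V\ar[d]\\
M'\ar[r]&E'\ar[r]&L\ar[r]^{\eps'}&\Sigma M'}
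\]
commutes in $\cC$, hence in $\cD\Gamma$ by Lemma~\ref{lemm::lift}. Complete it to a morphism of triangles, and let $G$ be the image of $H^0\tilde E$ in $H^0E'$. The exact sequence $H^{-1}L\to V\to H^0\tilde E\to U\to0$ maps to \eqref{eq::les}, by the identity on the first term. Hence $\pi(G)=U$ and $\Ker\kappa\subseteq V$, and $\kappa^{-1}(G)=V+\Ker\kappa=V$.

Assume (1), and let $G\in\cG_{U,V}(\eps)$. The composite $E_G\to E\to L$ factors through a morphism $E_G\to L_U$ which is surjective on $H^0$. So in the triangle $B\to E_G\to L_U\to\Sigma B$, we have $B\in\cD_{\le0}$. The morphisms $E_G\to E'$ and $L_U\to L$ extend to a morphism from this triangle to the bottom row above. Its component $B\to M'$ factors through $\tau_{\le0}M'=M$ and sends $H^0B$ into $\kappa^{-1}(G)=V$. So it factors through $M_V$. Thus $L_U\to L\to\Sigma M'$ factors through $\Sigma M_V$, which gives (2).
\end{proof}

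\subsection{Constructibility}

We now let $\eps$, $U$ and $V$ vary together. The idea is to restrict dg modules to $\Gamma^0$, over which the relevant part of $M'$ splits.

\begin{lemma}\label{lemm::constructible}
Let $Z\subseteq\Ext(L,M)$ be a finite-dimensional subspace. The set of triples
\[
(\eps,U,V)\in Z\times\Quot_d(FL)\times\Quot_{d'}(FM)
\]
such that $\eps\in K(U,V)$ is constructible. For each such triple, $\cG_{U,V}(\eps)$ is a finite-dimensional affine space.
\end{lemma}

\begin{proof}
Choose $M'$ and $N$ as in Lemma~\ref{lemm::denominator}. Represent $L$ and $M'$ by dg modules as in (R2), with differentials $\partial$. They are complexes of $\Gamma^0$-modules ending with the finitely generated projective modules $L^0$ and $M'^1$. A submodule of finite codimension in a finitely generated projective $\Gamma^0$-module is again finitely generated and projective. Indeed, by induction on the codimension this reduces to the isomorphism $e_j\fm\cong\bigoplus_{i\to j}e_i\Gamma^0$. Hence the surjection $M'^0\to\partial M'^0$ splits. We get a morphism of complexes of $\Gamma^0$-modules
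\[
\rho:M'\longrightarrow\big(FM\xrightarrow{\ 0\ }N\big),
\]
with target in degrees $0$ and $1$, which induces the identity on $H^0$ and $H^1$.

Represent the lifts $\eps'$ by morphisms of dg modules depending linearly on $\eps\in Z$. Composing with $\Sigma\rho$ gives $\Gamma^0$-linear maps $\gamma_\eps:L^{-1}\to FM$ and $\alpha_\eps:L^0\to N$, both linear in $\eps$. By the five lemma, $H^0E'$ does not change when $M'$ is replaced by the target of $\rho$. Thus, for a suitable choice of the sign of $\gamma_\eps$,
\[
FE_\eps=\big(FM\oplus\Ker\alpha_\eps\big)\big/\big\{(\gamma_\eps z,\partial z)\ \big|\ z\in L^{-1}\big\},
\]
and $\kappa$ and $\pi$ are induced by the inclusion and the projection.

Let $\tilde U\subseteq L^0$ be the preimage of $U$. Then $\cG_{U,V}(\eps)$ is identified with the set of $H\in\Quot_{d+d'}(FM\oplus L^0)$ such that
\begin{itemize}
\item[(a)] $H\cap FM=V$, and the projection of $H$ to $L^0$ is $\tilde U$;
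\item[(b)] $\alpha_\eps(\tilde U)=0$;
\item[(c)] $(\gamma_\eps z,\partial z)\in H$ for all $z\in L^{-1}$.
\end{itemize}
As conditions on $(\eps,U,V,H)$, the first is constructible and the other two are closed. The first assertion now follows from Chevalley's theorem and Proposition~\ref{prop::dicho}.

For the second, we argue as in \cite{CC}. The submodules satisfying (a) correspond to the graphs of the elements $h$ of the finite-dimensional space $\Hom_{\Gamma^0}(\tilde U,FM/V)$. Condition (b) does not involve $h$, and (c) is the affine condition $h\partial\equiv\gamma_\eps$ modulo $V$.
\end{proof}

\subsection{Multiplication formula}

Put $\mathcal Q_{d,d'}=\Quot_d(FL)\times\Quot_{d'}(FM)$ and
\[
\varphi_{d,d'}(\eps)=\chi\big\{(U,V)\in\mathcal Q_{d,d'}\ \big|\ \eps\in K(U,V)\big\}.
\]
Define $\psi_{d,d'}(\eta)$ in the same way, by the condition $\eta\in K(V,U)$.

\begin{lemma}\label{lemm::expansion}
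The functions $\varphi_{d,d'}$ are integrable, and
\[
y^{a(\eps)}X_{E_\eps}=x^{-\ind L-\ind M}\sum_{d,d'}\varphi_{d,d'}(\eps)\,\hat y^{\,d+d'} .
\]
The same holds with $\eta$ and $\psi_{d,d'}$ in place of $\eps$ and $\varphi_{d,d'}$.
\end{lemma}

\begin{proof}
Take $r\geq|d|,|d'|$. By Lemma~\ref{lemm::lattices}, $\varphi_{d,d'}$ is supported on $K^r$ and invariant under translation by $K_r$. By Lemma~\ref{lemm::constructible}, it is constructible on a complement of $K_r$ in $K^r$. So it is integrable.

Fix $\eps$ and a dimension vector $c$. By \eqref{eq::dim}, the rule $G\mapsto(\pi(G),\kappa^{-1}(G))$ is a constructible map from $\Quot_c(FE_\eps)$ to the union of the $\mathcal Q_{d,d'}$ with $d+d'=c+a(\eps)$. Its image is given by Proposition~\ref{prop::dicho}, and its non-empty fibres are affine spaces. Therefore
\[
\chi\big(\Quot_c(FE_\eps)\big)=\sum_{d+d'=c+a(\eps)}\varphi_{d,d'}(\eps).
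\]
Every non-zero $\varphi_{d,d'}(\eps)$ occurs in this way for one $c$. To conclude, Proposition~\ref{prop::closed} gives $y^{a(\eps)}x^{-\ind E_\eps}\hat y^{\,c}=x^{-\ind L-\ind M}\hat y^{\,c+a(\eps)}$. The last assertion follows by exchanging $L$ and $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo::main}]
(1) By Lemma~\ref{lemm::expansion}, integrability holds, and it is enough to prove that
\begin{equation}\label{eq::count}
\chi(\mathcal Q_{d,d'})=\varphi_{d,d'}(\eps)+\int_{\langle\eps,\eta\rangle=1}\psi_{d,d'}(\eta)\,d\chi
\end{equation}
for all $d$ and $d'$. Take $r\geq|d|,|d'|$ such that $\eps\in K^r(L,M)$, and let $Z'$ be a complement of $K_r(M,L)$ in $K^r(M,L)$. The set
\[
\Theta=\big\{(\eta,U,V)\in Z'\times\mathcal Q_{d,d'}\ \big|\ \eta\in K(V,U),\ \langle\eps,\eta\rangle=1\big\}
\]
is constructible. Projecting it to $Z'$ shows that $\chi(\Theta)$ is the integral in \eqref{eq::count}.

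Now project it to $\mathcal Q_{d,d'}$. We have $K(V,U)=K_r(M,L)\oplus(Z'\cap K(V,U))$, and $\langle\eps,?\rangle$ vanishes on the first summand. By Proposition~\ref{prop::dicho}, the fibre over $(U,V)$ is empty if $\eps\in K(U,V)$, and is an affine hyperplane of $Z'\cap K(V,U)$ otherwise. Hence $\chi(\Theta)=\chi(\mathcal Q_{d,d'})-\varphi_{d,d'}(\eps)$, as required.

(2) In the $\Hom$-finite case, one argues by induction on $\dim FL$; see \cite{ADS}, \cite{KPQ} and \cite[Section 1.1]{Fe}. We use the $y$-adic order and the number of generators instead. Let $Y$ be another such function, and put $\Delta=Y-X$. Suppose that all values of $\Delta$ lie in $(y)^r$. We show that $\Delta_L\in(y)^{r+1}$, by induction on $\dim FL/FL\fm$.

If $FL=0$, then $L\in\add\Sigma\Gamma$, and $\Delta_L=0$ by multiplicativity. Otherwise, choose $v:\Gamma_i\to L$ which, as an element of $FL$, is not in $FL\fm$. Put $\eps=\Sigma v\in\Ext(\Sigma\Gamma_i,L)$. Then $a(\eps)=0$, and subtracting the two formulas gives
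\[
x_i\Delta_L=\Delta_{E_\eps}+\int_{\langle\eps,\eta\rangle=1}y^{a(\eta)}\Delta_{E_\eta}\,d\chi .
\]
As $FE_\eps=FL/vJ$, the first term lies in $(y)^{r+1}$ by induction. A morphism $\eta:L\to\Sigma^2\Gamma_i$ with $F\eta=0$ factors through $\add\Sigma\Gamma$, so it is zero by rigidity. Thus $a(\eta)\ne0$ on the domain of integration, and the second term lies in $(y)^{r+1}$ too. Since $r$ is arbitrary, $\Delta=0$.
\end{proof}

The same count gives a version for subspaces, in the form introduced in \cite{KPQ}.

\begin{corollary}\label{coro::subspace}
Let $L,M\in\pr\Gamma$, let $Z\subseteq\Ext(L,M)$ be a finite-dimensional subspace, and let $Z^\perp\subseteq\Ext(M,L)$ be its orthogonal. Then
\[
(\dim Z)\,X_LX_M=\int_{\bP Z}y^{a(\eps)}X_{E_\eps}\,d\chi+\int_{\bP\Ext(M,L)\setminus\bP Z^\perp}y^{a(\eta)}X_{E_\eta}\,d\chi,
\]
where each coefficient of the last integral is computed in $\bP(K^r/K_r)$, for any large $r$. If $\Ext(L,M)$ is finite-dimensional and equal to $Z$, the last integral is an ordinary one, over all of $\bP\Ext(M,L)$. In particular, if $\Ext(L,M)=\bC\eps$ is a line, then so is $\Ext(M,L)=\bC\eta$, and
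\begin{equation}\label{eq::exchange}
X_LX_M=y^{a(\eps)}X_{E_\eps}+y^{a(\eta)}X_{E_\eta}.
\end{equation}
\end{corollary}

\begin{proof}
Expand both integrals by Lemma~\ref{lemm::expansion}, and take $r\geq|d|,|d'|$ with $Z\subseteq K^r(L,M)$. A pair $(U,V)$ contributes $\dim(Z\cap K(U,V))$ to the first integral, and the codimension of $K(V,U)\cap Z^\perp$ in $K(V,U)$ to the second. By Proposition~\ref{prop::dicho}, these two numbers add up to $\dim Z$. The other assertions follow from the non-degeneracy in (R6).
\end{proof}

\begin{example}
Let $W=0$ and $f_i=x_iX_{\Gamma_i}$. A proper submodule of $e_iJ$ is a submodule of $e_i\fm\cong\bigoplus_{j\to i}e_jJ$, so $f_i=1+\hat y_i\prod_{j\to i}f_j$ (compare \cite{Re}). For the cycle $1\to2\to3\to1$, we have $\Ext(\Sigma\Gamma_1,\Gamma_1)=\bC[[t]]$ and
\[
f_1=\frac{1+\hat y_1+\hat y_1\hat y_3}{1-y_1y_2y_3},
\]
so one cannot set $y=1$ outside $\cD$. If the arrows are doubled, the substitution $x_i=1$, $y_i=t$ turns $f_1$ into the Catalan series. So the characters need not be rational functions.
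\end{example}

\section{Application to cluster algebras}\label{sect::app}

\subsection{Mutation}\label{subs::mutation}

Suppose that $Q$ has no loops and that the vertex $k$ is on no $2$-cycle. Let $\Gamma'$ be the complete Ginzburg dg algebra of $\mu_k(Q,W)$. By \cite{KY} (see \cite[Section 2.6]{P1}), there is an equivalence $\cD\Gamma'\to\cD\Gamma$ which respects $\per$ and $\cD_{fd}$, sends $\Gamma'_j$ to $\Gamma_j$ for $j\ne k$, and sends $\Gamma'_k$ to an object $\Gamma_k^*$ with triangles
\begin{equation}\label{eq::triangles}
\Gamma_k\to\bigoplus_{k\to j}\Gamma_j\to\Gamma_k^*\to\Sigma\Gamma_k,\qquad
\Gamma_k^*\to\bigoplus_{j\to k}\Gamma_j\to\Gamma_k\to\Sigma\Gamma_k^* .
\end{equation}
The first is a triangle of $\cD\Gamma$ and the second one of $\cC$. Their morphisms within $\add\Gamma$ are given by the arrows, and $\dim\Ext(\Gamma_k,\Gamma_k^*)=1$. We identify the two derived categories, and in this section a prime marks the notions relative to $\Gamma'$. We have $\pr\Gamma'=\pr\Gamma$ by \cite[Corollary 2.8]{P1}.

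Let $\mu$ be the substitution given, for $j\neq k$, by
\[
x'_j\mapsto x_j,\quad x'_k\mapsto x_k^{-1}(1+\hat y_k^{-1})\prod_{k\to i}x_i,\quad y'_j\mapsto y_jy_k^{q_{kj}},\quad y'_k\mapsto y_k^{-1}.
\]
Up to powers of $y_k$, this is the mutation of seeds. For $L\in\pr\Gamma$, put $h(L)=\dim\Hom_J(FL,S_k)$. The dimension vector of any quotient of $FL$ satisfies
\begin{equation}\label{eq::bound}
d_k\le h(L)+\sum_{j\ne k}q_{kj}d_j ,
\end{equation}
and similarly for $\Gamma'$. So $\mu$ can be applied to the character $X_L^{\Gamma'}$ relative to $\Gamma'$, and gives an element of $\bQ(x_1,\dots,x_n,y_k)[[y_j\mid j\ne k]]$.

\begin{theorem}\label{theo::mutation}
For every $L\in\pr\Gamma$, we have $X_L=y_k^{h(L)}\mu(X_L^{\Gamma'})$.
\end{theorem}

\begin{proof}
As in the finite-dimensional case \cite[Lemma 5.2]{DWZ2}, we group submodules according to their restriction away from $k$. Put $\bar e=1-e_k$. Both $FL\bar e$ and $F'L\bar e$ are the module $\Hom_\cC(\bar e\Gamma,L)$ over $\bar eJ\bar e=\bar eJ'\bar e$. Fix a submodule $\overline U$ of finite codimension in it. By \eqref{eq::bound}, the $\overline U$ of a given codimension lie in a single Grassmannian, and receive morphisms $U\mapsto U\bar e$ from finitely many varieties $\Quot_d$. So it suffices to compare, on the two sides, the contributions of the submodules lying over $\overline U$.

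Let $U_0=\overline UJ$, which has finite codimension by \eqref{eq::bound}, and let $B=L_{U_0}$. The submodules of $FL$ over $\overline U$ correspond to the subspaces of $\Hom(S_k,FL/U_0)$. By (R1) and $(*)$, this space is isomorphic to $\Hom(S_k,\Sigma B)$, of dimension $m=\dim\Hom(B,\Sigma^2S_k)$. The contribution to $X_L$ is therefore
\begin{equation}\label{eq::left}
x^{-[B]}\,y^{\dimv FL/U_0}\,(1+\hat y_k^{-1})^{m}.
\end{equation}

The first triangle of \eqref{eq::triangles} has the following consequences. We have $S'_k=\Sigma S_k$, $\cD'_{\le0}\subseteq\cD_{\le0}$ and $\cD_{\ge0}\subseteq\cD'_{\ge0}$. Moreover, an object $C\in\cD_{\le0}$ lies in $\cD'_{\le0}$ if and only if $\Hom(C,S_k)=0$.

Put $U_1=FL\bar eJ$ and $L'=L_{U_1}$. Then $L'\in\cD'_{\le0}$ and $FL/U_1\cong S_k^{h(L)}$. The object $L'$ is an extension of $L$ by copies of $\Sigma^{-2}S'_k$, and these objects satisfy $(*)$ relative to $\Gamma'$. So $L'$ represents $L$ in $\cP'$. In the triangle $B\to L'\to U_1/U_0\to\Sigma B$, we have $B\in\cD'_{\le0}$, and $U_1/U_0$ lies in the heart of $\Gamma'$. Thus $B=L'_{U'}$ for a submodule $U'\subseteq F'L$ over $\overline U$. It is the largest one, because $\Hom(S'_k,U_1/U_0)=0$. Hence the submodules of $F'L$ over $\overline U$ correspond to the subspaces of $\Hom(U',S'_k)=\Hom(B,\Sigma S_k)$. Call the dimension of this space $m'$.

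Regard exponents of $x'$ as elements of $K_0(\per\Gamma)$ and exponents of $y'$ as elements of $K_0(\cD_{fd})$. The classes $[S'_j]$ are dual to the $[\Gamma'_j]$, so $[S'_j]=[S_j]+q_{kj}[S_k]$ for $j\neq k$. Hence $\mu$ sends $y'^{\,d}$ to $y^d$ and $x'^{\,g}$ to $x^g(1+\hat y_k^{-1})^{-g_k}$, where $g_k$ is the coordinate at $[\Gamma_k]$. In particular, it sends $\hat y'_k$ to $\hat y_k^{-1}$. The contribution to $\mu(X^{\Gamma'}_L)$ is thus
\[
x^{-[B]}\,y^{\dimv U_1/U_0}\,(1+\hat y_k^{-1})^{m'+[B]_k}.
\]
Finally, $\Hom(B,\Sigma^pS_k)$ vanishes for $p\le0$ by the choice of $U_0$, and for $p\ge3$ by (R1) and $(*)$. So $[B]_k=m-m'$, and multiplying by $y_k^{h(L)}$ gives \eqref{eq::left}.
\end{proof}

\subsection{Generic characters}

Generic values of characters of finite-dimensional modules were studied by G.~Dupont \cite{Du}, C.~Geiss, B.~Leclerc and J.~Schr\"oer \cite{GLS}, P.-G.~Plamondon \cite{P2}, and C.~Geiss, D.~Labardini-Fragoso and J.~Schr\"oer \cite{GLFS}. If $J$ is infinite-dimensional, some indices are not realized in $\cD$. We can now carry out the construction of \cite{Du,P2} for all of them.

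Let $P_0,P_1\in\add\Gamma$ and $f:P_1\to P_0$. Modulo $(y)^{r+1}$, the series $X_{\cone(f)}$ is determined by the cokernel of $f$ modulo $\fm^r$. So it is a constructible function on a finite-dimensional quotient of $\Hom(P_1,P_0)$. Its generic values for the various $r$ define an element $X(P_1,P_0)$ of $R$.

\begin{theorem}\label{theo::generic}
The series $X_g=X(P_1,P_0)$ depends only on $g=[P_0]-[P_1]$. The $X_g$, for $g\in\bZ^n$, form a topological basis of $R$ over $\bZ[[y_1,\dots,y_n]]$. In the setting of Section~\ref{subs::mutation},
\[
X_g=y_k^{\max(g_k,0)}\mu\big(X^{\Gamma'}_{g'}\big),
\]
where $g'_k=-g_k$ and $g'_j=g_j+q_{jk}\max(g_k,0)+q_{kj}\min(g_k,0)$ for $j\ne k$.
\end{theorem}

\begin{lemma}\label{lemm::slice}
Let $C\xrightarrow{u}P_1\xrightarrow{v}P\to\Sigma C$ be a triangle of $\cC$ with $P_1,P\in\add\Gamma$, and suppose that every morphism $P_1\to P$ factors through $v$. Then $X(P_1,P_0\oplus P)$ is the generic value of $X_{\cone(wu)}$, for $w\in\Hom(P_1,P_0)$.
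\end{lemma}

\begin{proof}
By the octahedral axiom, $wu$ and $(w,v):P_1\to P_0\oplus P$ have isomorphic cones. Work modulo $\fm^r$. Since $v\End(P_1)=\Hom(P_1,P)$, the orbit $v\Aut(P_1)$ is dense. The generic value is taken on a dense open $\Aut(P_1)$-stable subset of $\Hom(P_1,P_0\oplus P)$. Its projection to $\Hom(P_1,P)$ meets this orbit, so it contains $(w,v)$ for all $w$ in a dense open set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo::generic}]
The first assertion is the Lemma for $v$ a split epimorphism. The second holds because $X_g\equiv x^{-g}$ modulo $(y)$.

Suppose that $g_k=-m\le0$, and write $g=[P_0]-[P_1]-m[\Gamma_k]$ with $P_0,P_1\in\add\bar e\Gamma$. From \eqref{eq::triangles} we get a triangle
\[
P_1\oplus\Gamma_k^m\xrightarrow{\ u\ }P_1'\xrightarrow{\ v\ }(\Gamma_k^*)^m\longrightarrow\Sigma(P_1\oplus\Gamma_k^m),\qquad P_1'=P_1\oplus\bigoplus_{k\to j}\Gamma_j^m .
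\]
As $\Gamma'$ is rigid, every morphism $P_1\oplus\Gamma_k^m\to P_0$ has the form $wu$, with $w\in\Hom(P_1',P_0)$. So $X_g$ is the generic value of $X_{\cone(wu)}$. As $\Gamma$ is rigid, Lemma~\ref{lemm::slice} applies over $\Gamma'$, and $X_{g'}^{\Gamma'}$ is the generic value of $X^{\Gamma'}_{\cone(wu)}$. To any finite order, each generic value is attained outside the zeros of a non-zero polynomial in finitely many linear forms in $w$. So for each $r$, there is an object $L$ with
\[
X_L\equiv X_g\bmod (y)^{r}\qquad\text{and}\qquad X_L^{\Gamma'}\equiv X^{\Gamma'}_{g'}\bmod (y')^{r}.
\]
If $g_k\ge0$, the same follows by exchanging $\Gamma$ and $\Gamma'$ and using the second triangle of \eqref{eq::triangles}.

The number $h(L)$ is the coefficient of $x^{-g}\hat y_k$ in $X_L$. For $r\ge2$ it equals $\max(g_k,0)$, as one sees by computing $X_g$ from a pair without common summands. The analogous statement holds for $\Gamma'$. So the bounds \eqref{eq::bound} do not depend on $r$, and we may let $r$ tend to infinity in Theorem~\ref{theo::mutation}.
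\end{proof}

\subsection{Suspension}

Let $(Q,W)$ be arbitrary again. The functor $\Sigma^{-1}$ does not preserve $\cD$ in general, but it sends $\cD$ into $\pr\Gamma$. Let $\operatorname{DT}$ be the substitution $x_i\mapsto X_{\Gamma_i}$, $y_i\mapsto y_i^{-1}$; this is a form of the Donaldson--Thomas transformation of \cite{Na}. The next result extends to all quivers with potential the twist formulas of \cite{GLS} and of J.~Fei \cite{Fe}, whose argument we follow.

\begin{proposition}
For every $L\in\cD$, we have $X_{\Sigma^{-1}L}=y^{\dimv FL}\operatorname{DT}(X_L)$.
\end{proposition}

\begin{proof}
We use induction on $\dim FL$. The case $L\in\add\Sigma\Gamma$ is clear. Otherwise, choose $i$ such that $\Ext(\Sigma\Gamma_i,L)=FLe_i$ has dimension $m>0$. For a non-zero $\xi$ in this space or in $\Ext(L,\Sigma\Gamma_i)$, the long exact sequence gives
\[
\dimv FE_\xi=\dimv FL-a(\xi)-a(\Sigma^{-1}\xi).
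\]
In the first case $a(\Sigma^{-1}\xi)\ne0$. In the second $a(\xi)\neq0$, as in the proof of Theorem~\ref{theo::main}(2). By induction,
\[
y^{\dimv FL}\operatorname{DT}\big(y^{a(\xi)}X_{E_\xi}\big)=y^{a(\Sigma^{-1}\xi)}X_{\Sigma^{-1}E_\xi}.
\]
Integrate this over the two projective spaces, and apply Corollary~\ref{coro::subspace} to the pairs $(\Sigma\Gamma_i,L)$ and $(\Gamma_i,\Sigma^{-1}L)$. We obtain the desired equality multiplied by $mX_{\Gamma_i}$.
\end{proof}

\section{Objects outside $\pr\Gamma$}\label{sect::beyond}

Let $R'$ be an integral domain containing $R$. An \emph{extension} of $X$ to $\cC$ is an $R'$-valued function $Y$ on the isomorphism classes of $\cC$ such that
\begin{itemize}
\item $Y$ agrees with $X$ on $\pr\Gamma$, and $Y_{L\oplus M}=Y_LY_M$;
\item $Y$ satisfies \eqref{eq::exchange} whenever $\Ext(L,M)=\bC\eps$ and $\Ext(M,L)=\bC\eta$ are lines and $a(\eps)$ and $a(\eta)$ are finite.
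\end{itemize}
This is a small part of what Theorem~\ref{theo::main} would require on $\cC$.

\begin{theorem}\label{theo::nogo}
Let $Q$ consist of the cycle $1\to2\to3\to1$ and an arrow $4\to1$, and let $W=0$. Every extension of $X$ to $\cC$ vanishes on the rigid objects $\Sigma^{-1}\Gamma_1$, $\Sigma^{-1}\Gamma_2$ and $\Sigma^{-1}\Gamma_3$.
\end{theorem}

\begin{proof}
Let $i$ run through $1,2,3$, read modulo $3$. The module $F\Gamma_i^*$ is the cokernel of $e_iJ\to e_{i+1}J$. Its dimension vector $\delta_i$ is $(0,1,0,0)$, $(0,0,1,0)$ or $(1,0,0,1)$, for $i=1,2,3$ respectively. Moreover, $F\Gamma_4=S_4$. By Lemma~\ref{lemm::shift}, the objects $L_i=\Sigma^{-1}\Gamma_i^*$ and $\Sigma^{-1}\Gamma_4$ lie in $\pr\Gamma$. As the indices of the $\Gamma_i^*$ add up to zero, we also get
\[
\ind L_1+\ind L_2+\ind L_3=\iota(1,1,1,1)=[\Gamma_1]-[\Gamma_4].
\]

The extension spaces between $L_i$ and $\Sigma^{-1}\Gamma_i$ are lines. They are spanned by morphisms $\eps_i:L_i\to\Gamma_i$ and $\eta_i:\Sigma^{-1}\Gamma_i\to\Gamma_i^*$, whose triangles are the shifts of \eqref{eq::triangles}. Since $e_iJ\to e_{i+1}J$ is injective, $F\eps_i=0$. Since $\bigoplus_{j\to i}e_jJ\to e_iJ$ is injective, $F\eta_i$ is surjective. So the elements $Y_i=Y_{\Sigma^{-1}\Gamma_i}$ satisfy
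\[
X_{L_i}Y_i=Y_{i+1}+y^{\delta_i}c_iY_{i-1},
\]
where $c_1=X_{\Sigma^{-1}\Gamma_4}$ and $c_2=c_3=1$. This is a homogeneous linear system with coefficients in $R$. Modulo $(y)$, its determinant is $x_4/x_1-1$. The determinant is thus non-zero, and $Y_1=Y_2=Y_3=0$.
\end{proof}

The potential in this example is degenerate. A second obstruction applies to some non-degenerate ones.

\begin{proposition}
Suppose that $H^p\Gamma=0$ for $p<0$, that $Q$ has no loops, and that some vertex $k$ is on no $2$-cycle. Then $X$ has no $R$-valued extension to $\cC$ all of whose values are congruent to monomials $x^g$ modulo $(y)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lemm::lift}, $F$ vanishes on $\Sigma^{-1}\Gamma$ and $\Sigma^{-2}\Gamma$. So it vanishes on $L=\Sigma^{-2}\Gamma_k^*$ and $M=\Sigma^{-2}\Gamma_k$. For this pair, $a(\eps)=a(\eta)=0$, and \eqref{eq::exchange} would express a monomial as a sum of two monomials.
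\end{proof}

The hypotheses hold, for instance, for the McKay quiver with potential of the scalar action of $\bZ/3$ on $\bC^3$, which is non-degenerate by \cite{TV}.

\end{document}
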